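# LARGE GROUPS AND PROPERTY (τ): A SHORT PROOF OF LACKENBY'S THEOREM

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The purpose of this paper is to give a short proof of a theorem of Lackenby about the finite index subgroups of a finitely presented group $G$. For a prime $p$, write $d_p(G)=\dim H_1(G;\mathbb F_p)$. Finite index subgroups $\{G_i\}$ have *linear growth of mod $p$ homology* if $d_p(G_i)\ge\lambda[G:G_i]$ for some $\lambda>0$ independent of $i$. The group $G$ is *large* if one of its finite index subgroups has a non-abelian free quotient. The theorem links these two notions with Property $(\tau)$, an expansion condition on coset graphs that is defined in Section 2.

**Theorem 1.1** (Lackenby [5]). *Let $p$ be a prime, and let $G_1\triangleright G_2\triangleright\cdots$ be finite index subgroups of a finitely presented group $G$, each normal in its predecessor. Assume that every $[G_i:G_{i+1}]$ is a power of $p$, and that $\{G_i\}$ has linear growth of mod $p$ homology. Then (i) or (ii) holds:*

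*(i) some $G_i$ has $(\mathbb Z/p\mathbb Z)*(\mathbb Z/p\mathbb Z)$ as a quotient, and has a normal subgroup of $p$-power index with a non-abelian free quotient, so that $G$ is large;*

*(ii) $G$ has Property $(\tau)$ with respect to $\{G_i\}$.*

Our argument makes no use of the hypothesis on the indices. So what we will prove is the following.

**Theorem 1.2.** *Theorem 1.1 remains true when the finite indices $[G_i:G_{i+1}]$ are arbitrary. Moreover, the normal subgroup in (i) may be taken to have index $p^3$.*

The proof also gives an explicit expansion constant in (ii); see Theorem 5.1.

The only earlier proof of Theorem 1.1 known to us is the original one. It cuts a finite cover of a presentation complex into two pieces with small overlap, and the difficulty is to show that *both* pieces have a lot of homology. For this, the cut is first arranged to be balanced. Next, $G$ is replaced by a term of the sequence that almost realises the homology gradient. The theory of finite $p$-groups then supplies an economical subgraph carrying all the homology, and Euler characteristic and Mayer–Vietoris estimates show that neither piece can contain too much of it. Finally, cohomology classes on the two pieces are represented by embedded graphs, which are modified until they are non-separating, with an extra argument when $p=2$.

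Balanced cuts are also the basis of Lackenby's analogous theorem on rank gradient [3], and of its extension by Abért, Jaikin-Zapirain and Nikolov [1]. Abért and Tóth [2] extended the latter to sequences that are not nested. Those results produce splittings of subgroups rather than free quotients.

We will not need a balanced cut, an almost extremal subgroup, any $p$-group theory, or any modification of cocycles. Call a set of vertices in a cover *rich* if it supports three independent cohomology classes. Two disjoint rich sets give (i). If there are never two disjoint rich sets, we consider a rich set $B$ minimising $|\partial B|+\epsilon|B|$. A smallest such set is connected and invariant under covering transformations, and so it descends to a rich set in the previous cover. Induction along the sequence then gives (ii). The only results that we quote are two textbook facts about free products.

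Several ingredients are borrowed. The use of disjointly supported mod $p$ cocycles to map to a free product comes from [5], as does the count of edges in Lemma 4.1. Comparing an extremal set with its translates is the method of Lemma 2.1 of [4] and Proposition 4.2 of [5], and it goes back to Watkins [10] and Mader [6]. Offsetting the boundary of a set against a multiple of its size is a familiar device; see for example Virág [9]. The way that rich sets select one side of each small cut is that of a tangle, in the sense of Robertson and Seymour [7]. The new step is to minimise over rich sets, rather than over sets containing at most half the vertices, and to show that richness descends.

The paper is arranged as follows. Section 2 fixes notation. In Section 3, we define rich sets and relate them to largeness. Section 4 contains two short lemmas for finding rich sets. The induction is carried out in Section 5.

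## 2. Property (τ) and covering spaces

In this section, we set up the complexes and graphs that are used throughout.

Fix a finite presentation $\langle S\mid R\rangle$ of $G$, and let $L$ be the total length of its relators. Let $K$ be the presentation 2-complex. By a *cover*, we mean a connected finite-sheeted covering space $Y$ of $K$, with the lifted cell structure. Its vertex set is denoted $V(Y)$. At most $L$ 2-cells of $Y$ run over any given edge, and each 2-cell runs over at most $L$ edges.

For $A\subseteq V(Y)$, let $A^c=V(Y)-A$, and let $\partial A$ be the set of edges joining $A$ to $A^c$. For any $A,B\subseteq V(Y)$,
$$|\partial(A\cap B)|+|\partial(A\cup B)|\le|\partial A|+|\partial B|. \tag{1}$$
Indeed, an edge joining $A-B$ to $B-A$ is counted only on the right, and every other edge is counted equally often on the two sides.

The *Cheeger constant* of $Y$ is that of its 1-skeleton:
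$$h(Y)=\min\{\,|\partial A|/|A| \;:\; A\subseteq V(Y),\ 0<|A|\le|V(Y)|/2\,\}.$$
It is positive, since $Y$ is connected. (We take it to be infinite if $Y$ has one vertex.) Let $K_i$ be the cover corresponding to a finite index subgroup $G_i$. Its 1-skeleton is the Schreier coset graph of $G_i$. Then $G$ has *Property $(\tau)$ with respect to $\{G_i\}$* if $\inf_i h(K_i)>0$.

All cochains will be cellular, with coefficients in $\mathbb F_p$. Thus $H^1(Y)=\operatorname{Hom}(\pi_1(Y),\mathbb F_p)$, and $\dim H^1(K_i)=d_p(G_i)$.

## 3. Rich sets and large groups

In this section, we give a condition on a cover $Y$ that forces its fundamental group to be large.

**Definition.** Let $A\subseteq V(Y)$. An edge $e$ is *interior* to $A$ if $A$ contains the endpoints of $e$ and all the vertices of every 2-cell that runs over $e$. A 1-cocycle is *carried* by $A$ if it vanishes on every edge that is not interior to $A$. The classes of these cocycles form a subspace $\mathcal H(A)$ of $H^1(Y)$. We say that $A$ is *rich* if $\dim\mathcal H(A)\ge3$.

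A rich set is non-empty, any set containing it is rich, and its image under a covering transformation is rich. Note also that if $A$ and $B$ are disjoint, then no edge is interior to both, and no 2-cell runs over both an edge interior to $A$ and an edge interior to $B$.

We need two standard facts about a free product $U*W$.

* Every subgroup of $U*W$ is the free product of a free group and some conjugates of subgroups of $U$ and $W$. This is Kurosh's theorem ([8], Section I.5.5).
* The commutators $[u,w]$, with $u\in U-\{1\}$ and $w\in W-\{1\}$, freely generate a free subgroup ([8], Section I.1.3). So $U*W$ has a non-abelian free subgroup, provided that $U$ and $W$ are non-trivial and do not both have order 2.

**Proposition 3.1.** *Suppose that $V(Y)$ contains two disjoint rich sets. Then $\pi_1(Y)$ has $(\mathbb Z/p\mathbb Z)*(\mathbb Z/p\mathbb Z)$ as a quotient, and has a normal subgroup of index $p^3$ with a non-abelian free quotient.*

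*Proof.* Call the sets $A$ and $B$. Choose a cocycle $b$ carried by $B$ with non-zero class. Since $\dim\mathcal H(A)\ge3$, there are cocycles $a_1,a_2$ carried by $A$ such that the classes of $a_1,a_2,b$ are linearly independent.

Let $U=(\mathbb Z/p\mathbb Z)^2$ and $W=\mathbb Z/p\mathbb Z$. Label each oriented edge $e$ by an element of $U*W$: use $(a_1(e),a_2(e))\in U$ if $e$ is interior to $A$, use $b(e)\in W$ if $e$ is interior to $B$, and use the identity otherwise. Around any 2-cell, the labels all lie in $U$ or all lie in $W$, and their product is trivial by the cocycle condition. So multiplying labels along loops defines a homomorphism $\phi\colon\pi_1(Y)\to U*W$.

Let $Q$ be the image of $\phi$. The natural map $Q\to U\times W=(\mathbb Z/p\mathbb Z)^3$ is onto, because the three classes are independent. Hence $Q$ cannot be generated by two elements. By Kurosh's theorem, $Q$ is a free product of copies of $\mathbb Z$, $\mathbb Z/p\mathbb Z$ and $(\mathbb Z/p\mathbb Z)^2$. There must therefore be at least two factors, and so $Q$ maps onto $(\mathbb Z/p\mathbb Z)*(\mathbb Z/p\mathbb Z)$. Also, $Q$ is not $(\mathbb Z/2\mathbb Z)*(\mathbb Z/2\mathbb Z)$, and so it has a non-abelian free subgroup.

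The kernel $N$ of $Q\to U\times W$ has index $p^3$ in $Q$, and hence it too has a non-abelian free subgroup. It meets every conjugate of $U$ and $W$ trivially, so it is free, by Kurosh's theorem. The required normal subgroup is $\phi^{-1}(N)$. $\square$

## 4. Cutting and lifting cocycles

We now give two ways of finding rich sets. The first says that little cohomology is lost when a cover is cut along few edges.

**Lemma 4.1.** *Let $Y$ be a cover, and partition $V(Y)$ into sets $A_1,\dots,A_k$, some of which may be empty. Let $F$ be the set of edges joining distinct parts. Then*
$$\sum_j\dim\mathcal H(A_j)\ \ge\ \dim H^1(Y)-(L^2+1)|F|.$$

*Proof.* Let $E$ be the set of edges that are interior to no part. An edge of $E-F$ lies on a 2-cell with vertices in two different parts, and such a 2-cell runs over an edge of $F$. Hence $|E|\le(L^2+1)|F|$. The cocycles vanishing on $E$ have codimension at most $|E|$ in the space of all cocycles. So their classes have codimension at most $|E|$ in $H^1(Y)$.

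Let $c$ be such a cocycle. Then $c=\sum_j c_j$, where $c_j$ agrees with $c$ on the edges interior to $A_j$ and is zero elsewhere. If a 2-cell runs over an edge interior to $A_j$, then it runs over no edge interior to another part, and so $c_j=c$ on its boundary. On the boundary of any other 2-cell, $c_j$ vanishes. Thus $c_j$ is a cocycle carried by $A_j$, and the class of $c$ lies in $\sum_j\mathcal H(A_j)$. $\square$

Pulling back to a cover can kill mod $p$ cohomology classes. The second lemma gives a situation where it does not.

**Lemma 4.2.** *Let $q\colon\tilde Y\to Y$ be a regular covering map between covers, and let $B\subseteq V(Y)$. Suppose that $q^{-1}(B)$ induces a non-empty connected subgraph of $\tilde Y$. If $B^c$ is rich, then so is $q^{-1}(B^c)$.*

*Proof.* Every lift of an edge interior to $B^c$ is interior to $q^{-1}(B^c)$. So $q^*$ maps $\mathcal H(B^c)$ into $\mathcal H(q^{-1}(B^c))$, and it suffices to show that this map is injective.

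Let $c$ be a cocycle carried by $B^c$, and suppose that $q^*c=\delta f$ for some $f\colon V(\tilde Y)\to\mathbb F_p$. Since $q^*c$ vanishes on the connected subgraph induced by $q^{-1}(B)$, the function $f$ is constant on $q^{-1}(B)$. Let $g$ be a covering transformation of $q$. Then $f\circ g-f$ has zero coboundary, because $q^*c$ is $g$-invariant. So it is constant. It vanishes on $q^{-1}(B)$, and hence everywhere. As $q$ is regular, we deduce that $f=f'\circ q$ for some function $f'$ on $V(Y)$. Therefore $c=\delta f'$. $\square$

## 5. Proof of the main theorem

We will deduce Theorems 1.1 and 1.2 from the following estimate.

**Theorem 5.1.** *Let $G_1\triangleright G_2\triangleright\cdots$ be finite index subgroups of $G$, each normal in its predecessor, and let $n_i=[G:G_i]$. Suppose that $d_p(G_i)\ge\lambda n_i>12$ for all $i$, and that no $V(K_i)$ contains two disjoint rich sets. Then, for all $i$,*
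$$h(K_i)\ \ge\ \epsilon,\qquad\text{where }\ \epsilon=\min\left\{\frac1{n_1},\ \frac{\lambda}{4(L^2+1)}\right\}.$$

*Proof.* We have $d_p(G_i)-2\epsilon n_i(L^2+1)\ge\lambda n_i/2>6$. So Lemma 4.1 gives the following.

$(*)$ *If $V(K_i)$ is partitioned into two or three sets, with at most $2\epsilon n_i$ edges joining distinct parts, then one of the parts is rich.*

For a set of vertices $B$, put $w(B)=|\partial B|+\epsilon|B|$. We claim that
$$w(B)\ge\epsilon n_i\quad\text{for every rich set }B\subseteq V(K_i). \tag{2}$$

The proof is by induction on $i$. When $i=1$, either $B=V(K_1)$ or $|\partial B|\ge1\ge\epsilon n_1$, and (2) holds in both cases. Now suppose that (2) holds for $i-1$ but fails for $i$. Choose a rich set $B\subseteq V(K_i)$ with $w(B)$ minimal and, subject to this, with $|B|$ minimal. Then $|\partial B|\le w(B)<\epsilon n_i$. The set $B^c$ is not rich, since it is disjoint from $B$. Let $q\colon K_i\to K_{i-1}$ be the covering map, which is regular.

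*Step 1: $B$ is invariant under every covering transformation $g$ of $q$.* Partition $V(K_i)$ into $B\cap gB$, $B-gB$ and $B^c$. Every edge joining distinct parts lies in $\partial B\cup\partial(gB)$, so $(*)$ applies. The part $B-gB$ is not rich, as it is disjoint from the rich set $gB$. Hence $B\cap gB$ is rich. The set $B\cup gB$ is also rich, so $w(B\cup gB)\ge w(B)$. By (1),
$$w(B\cap gB)\ \le\ w(B)+w(gB)-w(B\cup gB)\ \le\ w(B).$$
The choice of $B$ now forces $B\cap gB=B$, and so $gB=B$.

*Step 2: $B$ induces a connected subgraph.* Otherwise, $B$ splits into non-empty sets $B_1$ and $B_2$ with no edge between them. Applying $(*)$ to $B_1$, $B_2$ and $B^c$, we find that some $B_j$ is rich. But $\partial B_j\subseteq\partial B$ and $|B_j|<|B|$. So $w(B_j)<w(B)$, contrary to the choice of $B$.

*Step 3: descent.* By Step 1, $B=q^{-1}(D)$ for some $D\subseteq V(K_{i-1})$. Each vertex and edge of $K_{i-1}$ has $n_i/n_{i-1}$ lifts, so
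$$|\partial D|\ \le\ w(D)\ =\ \frac{n_{i-1}}{n_i}\,w(B)\ <\ \epsilon n_{i-1}.$$
By the inductive hypothesis, $D$ is not rich. So $D^c$ is rich, by $(*)$. Step 2 and Lemma 4.2 then show that $q^{-1}(D^c)=B^c$ is rich. This contradiction proves (2).

Finally, let $A\subseteq V(K_i)$ satisfy $0<|A|\le n_i/2$. If $|\partial A|>\epsilon n_i$, then certainly $|\partial A|\ge\epsilon|A|$. If not, then by $(*)$, one of $A$ and $A^c$ is rich; call it $B$. By (2),
$$|\partial A|=|\partial B|\ \ge\ \epsilon|B^c|\ \ge\ \epsilon|A|.$$
Thus $h(K_i)\ge\epsilon$. $\square$

*Proof of Theorems 1.1 and 1.2.* If some $V(K_i)$ contains two disjoint rich sets, then Proposition 3.1 gives (i), with a normal subgroup of index $p^3$. Suppose that none does, and choose $\lambda>0$ with $d_p(G_i)\ge\lambda[G:G_i]$ for all $i$. If the indices $[G:G_i]$ are bounded, then there are only finitely many distinct $K_i$, and (ii) holds. Otherwise, $\lambda[G:G_j]>12$ for some $j$. Theorem 5.1, applied to $G_j\triangleright G_{j+1}\triangleright\cdots$, bounds $h(K_i)$ away from zero for $i\ge j$. The finitely many remaining Cheeger constants are positive, and so (ii) holds. $\square$
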